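\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathbf{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On linear maps of $C_p([0,1])$ onto function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54C35, 54F45}
\keywords{Pointwise topology; uniformly continuous surjection; strongly countable-dimensional space}

\begin{abstract}
G\'orak, Krupski and Marciszewski proved that a space $X$ is compact, metrizable and strongly countable-dimensional precisely when $C_p([0,1])$ can be mapped onto $C_p(X)$ by uniformly continuous maps satisfying certain norm estimates. We give a short proof of this theorem, in which the required map is a single averaging operator found by a Baire category argument. This map is linear, which answers a question of Gartside and Feng. As a supplement, we show that the converse implication does not need the norm estimates.
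\end{abstract}
\maketitle

\section{Introduction}

Throughout, $X$ is a nonempty Tychonoff space and $C_p(X)$ is the set $C(X)$ of continuous real functions on $X$, topologized as a subspace of $\R^X$. We write $\|\cdot\|$ for the supremum norm and $\I$ for $[0,1]$. A map $\varphi:C_p(Z)\to C_p(X)$ is \emph{uniformly continuous} when, given $x\in X$ and $\beta>0$, one can find a finite $F\subseteq Z$ and $\eta>0$ such that $|\varphi(f)(x)-\varphi(g)(x)|\le\beta$ whenever $|f-g|<\eta$ on $F$.

Our subject is the main theorem of G\'orak, Krupski and Marciszewski \cite[Theorem 5.1]{GKM}: \emph{$X$ is compact, metrizable and strongly countable-dimensional if and only if, for every $\varepsilon>0$, there is a uniformly continuous surjection $C_p(\I)\to C_p(X)$ which does not increase norms and under which each $h$ has a preimage of norm at most $(1+\varepsilon)\|h\|$.} We do two things:
\begin{enumerate}
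\item We prove both implications from textbook facts, and obtain surjections that are linear (Theorem \ref{main}).
\item We show that the ``if'' part holds for every uniformly continuous surjection (Theorem \ref{general}). This is not needed for (1).
\end{enumerate}
The separate result of \cite{GKM} on the square $C_p(X)\times C_p(X)$ is not considered here.

Leiderman, Morris and Pestov \cite{LMP} deduced from Kolmogorov's superposition theorem \cite{Ko} that $C_p(X)$ is a continuous linear image of $C_p(\I)$ for every finite-dimensional metrizable compactum $X$. The description of all such $X$ was posed as a problem in \cite[Problem 4.4]{Le}. Gartside and Feng \cite{GF} stratified the strongly countable-dimensional metrizable compacta by an ordinal rank, the $fd$-height, and settled the case of finite height by induction. Their constants grow at each step. They asked whether the result holds for all heights, and tentatively conjectured that it does not.

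The proof in \cite{GKM} continues the induction through the countable ordinals, at the price of linearity. It starts from a quantitative superposition theorem \cite[Theorem 6]{GF}. It then splits $C_p(X)$ into products and $c_0$-products by means of the nonlinear, almost norm-preserving uniform homeomorphisms of Gul'ko \cite{Gu1} and G\'orak \cite{Go}. We know of no other proof in the literature.

Our proof uses no ordinal rank, no splitting of function spaces and no nonlinear homeomorphisms, and it does not quote the superposition theorem. The surjection is
$$(Tg)(x)=\int_{\{0,1\}^\N} g(\psi(x,t))\,dt,$$
where $\psi$ is a generic continuous function subject to one constraint: on the $n$th finite-dimensional piece of $X$, it depends on the first $n$ digits of $t$ only. Thus $(Tg)(x)$ is an average of finitely many values of $g$, and their number is allowed to vary with $x$.

This constraint is the new ingredient. Choosing the inner function by category and then correcting errors by a geometric series is the method of Hedberg \cite{He} and Kahane \cite{Ka} for Kolmogorov's theorem, whose version for finite-dimensional compacta is due to Ostrand \cite{Os}. Averages with many terms were used in \cite{GF} to obtain constants close to $1$, and the integral recalls Milutin's averaging operators \cite{Mi}. Lemma \ref{position} adapts the general position argument of the Menger--N\"obeling embedding theorem. For the converse we keep the plan of \cite[Theorem 4.2]{GKM}, which rests on Gul'ko's supports \cite{Gu2,MP}. We prove directly the little that is needed about them; the order of $\I$ lets us avoid hyperspaces and perfect maps.

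Section 2 lists the standard facts we use. Section 3 proves the converse implication, and Section 4 contains the construction. Section 5 is the supplement.

\section{Definitions and standard facts}

A metrizable space is \emph{strongly countable-dimensional} if countably many closed finite-dimensional sets cover it. The following terminology comes from \cite{GF,GKM}.

\begin{definition}
A map $\varphi:C_p(\I)\to C_p(X)$ is \emph{$c$-good} if every $h\in C(X)$ equals $\varphi(f)$ for some $f$ with $\|f\|\le c\|h\|$. The relation $C_p(X)\prec C_p(\I)$ means that for each $\varepsilon>0$ there is a uniformly continuous $(1+\varepsilon)$-good surjection $\varphi:C_p(\I)\to C_p(X)$ with $\|\varphi(f)\|\le\|f\|$ for all $f$.
\end{definition}

Besides the elementary bounds on the dimension of subspaces and products, we need three classical results \cite[Theorems III 2, VI 1, VI 7]{HW}.

\begin{fact}\label{dim}
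Let $K$ and $L$ be metrizable compacta.
\begin{enumerate}
\item[(a)] If countably many closed sets of dimension at most $d$ cover $K$, then $\dim K\le d$.
\item[(b)] If $\dim K\le d$ and $v\in\R^{d+1}$, then every continuous map $K\to\R^{d+1}$ is a uniform limit of continuous maps that omit the value $v$.
\item[(c)] If there is a continuous finite-to-one map $K\to L$, then $\dim K\le\dim L$.
\end{enumerate}
\end{fact}

\begin{fact}\label{network}
Let $Z$ be a metrizable compactum. If $X$ is pseudocompact and $C_p(X)$ is a continuous image of $C_p(Z)$, then $X$ is compact and metrizable.
\end{fact}

\begin{proof}
A space has a countable network if and only if its $C_p$-space has one \cite[Problem 172]{Tk}, and countable networks pass to continuous images. So $X$ has a countable network. It is therefore Lindel\"of and, being pseudocompact, compact. A compact space with a countable network is metrizable.
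\end{proof}

\section{Good surjections and dimension}

\begin{theorem}\label{necessity}
Let $\varphi:C_p(\I)\to C_p(X)$ be a uniformly continuous $c$-good surjection with $\|\varphi(f)\|\le\|f\|$ for all $f$. Then $X$ is compact, metrizable and strongly countable-dimensional.
\end{theorem}

Following Gul'ko, for $x\in X$ and a finite set $F\subseteq\I$ we put
$$a(x,F)=\sup\{|\varphi(f)(x)-\varphi(g)(x)|:\ |f-g|<1\text{ on }F\}.$$
Note that $a(x,\emptyset)=\infty$, since $\varphi$ is onto.

\begin{lemma}\label{support}
The function $a$ has the following properties.
\begin{enumerate}
\item[(a)] For each $x$ there is $F$ with $a(x,F)<\infty$.
\item[(b)] $a(x,F\cap G)\le a(x,F)+a(x,G)$.
\item[(c)] The function $(x,z)\mapsto a(x,\{z_1,\dots,z_q\})$ is lower semicontinuous on $X\times\I^q$.
\item[(d)] Given $F$ and $p>0$, only finitely many $x$ satisfy $a(x,F)\le p$.
\end{enumerate}
\end{lemma}

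\begin{proof}
(a) Choose $F$ and an integer $k$ such that $|f-g|<1/k$ on $F$ implies $|\varphi(f)(x)-\varphi(g)(x)|\le1$. Cutting the segment between two functions into $k$ equal parts, we get $a(x,F)\le k$.

(b) Let $|f-g|<1$ on $F\cap G$. Take a continuous $h$ equal to $g$ on $G$ and to $f$ on $F\setminus G$. Then $|f-h|<1$ on $F$ and $h-g=0$ on $G$, so the triangle inequality applies.

(c) A pair $f,g$ witnessing $a(x,\{z_1,\dots,z_q\})>p$ also witnesses it near $(x,z)$, because $f$, $g$, $\varphi(f)$ and $\varphi(g)$ are continuous.

(d) Divide the ball $\{f:\|f\|\le2pc\}$ into finitely many classes, say $N$, so that functions in one class differ by less than $1$ on $F$. Suppose that $x_0,\dots,x_N$ are distinct and $a(x_i,F)\le p$ for all $i$. Since $\varphi$ is $c$-good, the ball contains functions $f_i$ with $\varphi(f_i)(x_i)=2p$ and $\varphi(f_i)(x_j)=0$ for $j\ne i$. Two of them, $f_i$ and $f_j$, lie in one class. Then $a(x_i,F)\ge2p$, a contradiction.
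\end{proof}

\begin{proof}[Proof of Theorem \ref{necessity}]
Each member of $C(X)$ has the form $\varphi(f)$ and so is bounded. By Fact \ref{network}, $X$ is compact and metrizable. For positive integers $p,q$ the set
$$R(p,q)=\{(x,z)\in X\times\I^q:\ z_1\le\dots\le z_q,\ a(x,\{z_1,\dots,z_q\})\le p\}$$
is compact by (c). Let $A(p,q)$ be its projection to $X$, and let $A(p,0)=\emptyset$. The sets
$$M(p,q)=A(p,q)\setminus A(2p,q-1)$$
are $\sigma$-compact. They cover $X$: given $x$, use (a) to pick $F$ of least cardinality $q$ with $a(x,F)<\infty$, and take $p\ge a(x,F)$.

Let $x\in M(p,q)$. Suppose that $F$ and $G$ have at most $q$ elements and $a(x,F),a(x,G)\le p$. By (b), $a(x,F\cap G)\le 2p$, so $|F\cap G|=q$ and $F=G$. Hence there is exactly one $\kappa(x)\in\I^q$ with $(x,\kappa(x))\in R(p,q)$. On a compact set $K\subseteq M(p,q)$, the map $\kappa$ has compact graph and thus is continuous. It is finite-to-one by (d). Fact \ref{dim}(c) gives $\dim K\le q$, and countably many such sets $K$ cover $X$.
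\end{proof}

\section{On linear images of $C_p(\I)$}

We come to the main result. The equivalence of (i) and (iii) is \cite[Theorem 5.1]{GKM}.

\begin{theorem}\label{main}
The following conditions on a space $X$ are equivalent:
\begin{enumerate}
\item[(i)] $X$ is compact, metrizable and strongly countable-dimensional;
\item[(ii)] for every $\varepsilon>0$ there is a continuous linear $(1+\varepsilon)$-good surjection $T:C_p(\I)\to C_p(X)$ with $\|Tg\|\le\|g\|$ for all $g$;
\item[(iii)] $C_p(X)\prec C_p(\I)$.
\end{enumerate}
\end{theorem}

Continuous linear maps are uniformly continuous, so (ii) implies (iii). By Theorem \ref{necessity}, (iii) implies (i). For the rest of this section we assume (i), fix $\varepsilon>0$, and define $\delta\in(0,1/3)$ by $(1-3\delta)^{-1}=1+\varepsilon$.

Cover $X$ by closed finite-dimensional sets $F_1,F_2,\dots$, and let $X_n$ be the union of those $F_j$ with $j\le n$ and $\dim F_j<\delta2^n$. The sets $X_n$ are closed and, by Fact \ref{dim}(a),
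$$\emptyset=X_0\subseteq X_1\subseteq\cdots,\qquad \bigcup_nX_n=X,\qquad \dim X_n<\delta2^n.$$

Let $\lambda$ be the coin-tossing measure on $\Omega=\{0,1\}^\N$, and let $t|n$ denote the first $n$ digits of $t\in\Omega$. Consider the Banach space
$$E=\{\psi\in C(X\times\Omega):\ \psi(x,t)=\psi(x,t')\text{ if }x\in X_n\text{ and }t|n=t'|n\}$$
with the supremum norm. For $x\in X_n$ and $s\in\{0,1\}^n$, we write $\psi(x,s)$ for the common value of $\psi(x,t)$ over all $t$ with $t|n=s$.

If $\psi\in E$ and $g$ is continuous on the range of $\psi$, put
$$(T_\psi g)(x)=\int_\Omega g(\psi(x,t))\,d\lambda(t).$$
Since $g\circ\psi$ is continuous on the compactum $X\times\Omega$, we have $T_\psi g\in C(X)$. Moreover,
\begin{equation}\label{finite}
(T_\psi g)(x)=2^{-n}\sum_{s\in\{0,1\}^n}g(\psi(x,s))\qquad\text{for }x\in X_n.
\end{equation}

We need two lemmas. The dimension of the sets $X_n$ enters only in the first.

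\begin{lemma}\label{position}
The functions $\xi\in E$ satisfying
\begin{equation}\label{rational}
\lambda\{t:\xi(x,t)\in\Q\}<\delta\qquad\text{for every }x\in X
\end{equation}
are dense in $E$.
\end{lemma}

\begin{proof}
Write each $X_n\setminus X_{n-1}$ as a countable union of compact sets. Let $K$ be one of these sets, let $S\subseteq\{0,1\}^n$ have $\dim X_n+1$ elements, and let $v\in\Q^S$. Denote by $W$ the set of all $\xi\in E$ for which the map
$$\xi_S:K\to\R^S,\qquad \xi_S(x)=(\xi(x,s))_{s\in S},$$
omits $v$. As $K$ is compact, $W$ is open.

It is also dense. Given $\xi\in E$ and $\eta>0$, Fact \ref{dim}(b) provides continuous functions $h_s:K\to[-\eta,\eta]$, $s\in S$, such that $\xi_S+(h_s)_{s\in S}$ omits $v$. Extend them to continuous functions $h_s:X\to[-\eta,\eta]$ vanishing on $X_{n-1}$, and put $h_s=0$ for $s\in\{0,1\}^n\setminus S$. The function $(x,t)\mapsto h_{t|n}(x)$ belongs to $E$, since it vanishes for $x\in X_{n-1}$ and involves only $n$ digits of $t$. Adding it to $\xi$ gives a member of $W$ within $\eta$ of $\xi$.

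There are countably many sets $W$, so their intersection is dense by Baire's theorem. If $\xi$ lies in this intersection and $x\in X_n\setminus X_{n-1}$, then at most $\dim X_n$ of the $2^n$ values $\xi(x,s)$ are rational. Since $\dim X_n<\delta2^n$, this gives \eqref{rational}.
\end{proof}

For integers $m\ge1$, let $g_m(y)=\cos(2\pi my)$.

\begin{lemma}\label{approx}
For every $f\in C(X)$ with $\|f\|\le1$, the set
$$U_f=\{\psi\in E:\ \|T_\psi g_m-f\|<2\delta\text{ for some }m\}$$
is open and dense in $E$.
\end{lemma}

\begin{proof}
The set is open because each $g_m$ is Lipschitz. By Lemma \ref{position}, it remains to show that, for every $\xi$ satisfying \eqref{rational} and every $m$, some $\psi\in U_f$ lies within $1/m$ of $\xi$.

For $x\in X$, the set $C_x=\{t:m\xi(x,t)\notin\Z\}$ is determined by finitely many digits, so it is compact, and $\lambda(C_x)>1-\delta$. Hence $x$ has a neighborhood $V_x$ such that $m\xi$ is bounded away from $\Z$ on $V_x\times C_x$. Finitely many $V_x$ cover $X$, so there is $r\in(0,1)$ with
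\begin{equation}\label{margin}
\lambda\{t:\dist(m\xi(x,t),\Z)\le r\}<\delta\qquad\text{for every }x\in X.
\end{equation}
Let $\sigma:\R\to\R$ be the continuous staircase function which, for each $j\in\Z$, equals $j$ on $[j,j+1-r]$ and is affine on $[j+1-r,j+1]$. Define
$$\psi(x,t)=\frac1m\Big(\sigma\big(m\xi(x,t)\big)+\frac{\arccos f(x)}{2\pi}\Big).$$
Then $\psi\in E$. Also $\|\psi-\xi\|\le1/m$, because $y-1\le\sigma(y)\le y$ and $0\le\arccos f\le\pi$.

If $\dist(m\xi(x,t),\Z)>r$, then $\sigma(m\xi(x,t))$ is an integer, and therefore
$$g_m(\psi(x,t))=\cos(\arccos f(x))=f(x).$$
For the remaining $t$, the numbers $g_m(\psi(x,t))$ and $f(x)$ differ by at most $2$. By \eqref{margin}, $|(T_\psi g_m)(x)-f(x)|<2\delta$ at each point of the compact space $X$. Thus $\psi\in U_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D$ be a countable norm-dense subset of the unit ball of $C(X)$. By Lemma \ref{approx} and Baire's theorem, there is $\psi\in\bigcap_{f\in D}U_f$. Take a nondegenerate compact interval $J$ containing the range of $\psi$. The linear map $T=T_\psi:C_p(J)\to C_p(X)$ does not increase norms, and it is continuous by \eqref{finite}.

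By the choice of $\psi$, every function in the unit ball of $C(X)$ is within $3\delta$ of some $T(g_m|_J)$. After scaling, we see that for every $f\in C(X)$ there is $u\in C(J)$ with
$$\|u\|\le\|f\|\qquad\text{and}\qquad\|f-Tu\|\le3\delta\|f\|.$$
Apply this to $f$ and then to the successive remainders. We obtain $u_0,u_1,\ldots\in C(J)$ with
$$\|u_i\|\le(3\delta)^i\|f\|\qquad\text{and}\qquad\|f-T(u_0+\dots+u_i)\|\le(3\delta)^{i+1}\|f\|.$$
The sum $g=\sum_iu_i\in C(J)$ satisfies $Tg=f$ and $\|g\|\le(1+\varepsilon)\|f\|$. Since $J$ is homeomorphic to $\I$, this proves (ii).
\end{proof}

Condition (ii) answers the first question of \cite{GF} affirmatively. It also disproves the conjecture made there, as one sees from the one-point compactification of a topological sum of metrizable compacta of $fd$-heights $1,2,3,\dots$.

\section{Surjections without norm estimates}

The proof of the main theorem is complete. A variation of Section 3 also answers \cite[Question 4.1]{GKM}. The dimension statements below were previously known for $c$-good maps \cite{GKM,EV} and, more generally, for maps that lift bounded sequences to bounded sequences \cite{ELV}. The compactness statement goes back to Uspenskii \cite{U}.

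\begin{theorem}\label{general}
Let $Z$ be a metrizable compactum and let $\varphi:C_p(Z)\to C_p(X)$ be a uniformly continuous surjection. Then $X$ is compact and metrizable. If $Z$ is zero-dimensional, or strongly countable-dimensional, then $X$ has the same property.
\end{theorem}

\begin{proof}
The ball $B_k=\{f:\|f\|\le k\}$ is totally bounded in $C_p(Z)$, so $b_k(x)=\sup_{f\in B_k}|\varphi(f)(x)|$ is finite. Suppose that some $h\in C(X)$ is unbounded. Pick points $x_k$ with $|h(x_k)|$ strictly increasing to $\infty$, and $w\in C(\R)$ with $w(|h(x_k)|)>b_k(x_k)$. Then $w\circ|h|$ lies in no $\varphi(B_k)$, which is impossible. By Fact \ref{network}, $X$ is compact and metrizable.

By Baire's theorem, the norm closure of some $\varphi(B_k)$ contains a ball of $C(X)$. After translating and rescaling $\varphi$, we may assume that it contains $\{h:\|h\|\le3\}$. For $\eta>0$ and finite $F\subseteq Z$, put
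$$a_\eta(x,F)=\sup\{|\varphi(f)(x)-\varphi(g)(x)|:\ |f-g|<\eta\text{ on }F\}.$$
The proofs of Lemma \ref{support}(b) and (c) show that
\begin{equation}\label{mixed}
a_\eta(x,F\cap G)\le a_\eta(x,F)+a_\theta(x,G)\qquad\text{for all }\eta,\theta>0,
\end{equation}
and that $a_\eta$ is lower semicontinuous on each $X\times Z^q$. In particular, the set $A_\eta(p,q)$ of all $x$ with $a_\eta(x,F)\le p$ for some $F$ of size at most $q$ is closed. It is empty for $q=0$.

Given $\eta$ and $F$, only finitely many $x$ satisfy $a_\eta(x,F)\le1$. Indeed, divide $B_k$ into $N$ classes whose members differ by less than $\eta$ on $F$. For distinct points $x_0,\dots,x_N$, there are $f_i\in B_k$ with $\varphi(f_i)(x_i)>2$ and $\varphi(f_i)(x_j)<1$ for $j\ne i$. Two of them share a class, so $a_\eta(x_i,F)>1$ for some $i$.

Now fix a countable base of $Z$, and let $x\in X$. We make three choices.
\begin{itemize}
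\item By uniform continuity, there are a rational $\eta>0$ and a set $F=\{z_1,\dots,z_q\}$ with $a_\eta(x,F)\le1$. Take $q\ge1$ as small as possible for this $\eta$.
\item A lower semicontinuous function on a compact space attains its infimum. Hence $x\notin A_\eta(1+\beta,q-1)$ for some rational $\beta>0$.
\item By uniform continuity again, there are a rational $\theta>0$ and distinct points $z_1,\dots,z_q,\dots,z_l$ with $a_\theta(x,\{z_1,\dots,z_l\})\le\beta$. Take pairwise disjoint sets $D_i\ni z_i$ that are closures of basic sets.
\end{itemize}
Let $R$ be the compact set of all $(y,v)\in X\times D_1\times\dots\times D_l$ with
$$a_\eta(y,\{v_1,\dots,v_q\})\le1\qquad\text{and}\qquad a_\theta(y,\{v_1,\dots,v_l\})\le\beta.$$
Let $M$ be the projection of $R$ to $X$, with $A_\eta(1+\beta,q-1)$ removed. Then $M$ is $\sigma$-compact and contains $x$. Only countably many sets $M$ arise as $x$ varies.

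Suppose that $y\in M$ and $(y,v),(y,v')\in R$. By \eqref{mixed}, the set $H=\{v_1,\dots,v_q\}\cap\{v'_1,\dots,v'_l\}$ satisfies $a_\eta(y,H)\le1+\beta$, so $|H|=q$. As the sets $D_i$ are disjoint, $v_i=v'_i$ for $i\le q$. Thus $\kappa(y)=(v_1,\dots,v_q)$ defines a finite-to-one map $M\to Z^q$. On each compact subset of $M$ it has compact graph, and so is continuous.

We have covered $X$ by countably many compact sets, each admitting a continuous finite-to-one map into a finite power of $Z$. Both dimension properties pass from $Z$ to its finite powers, then to these compact sets by Fact \ref{dim}(c), and finally to $X$, using Fact \ref{dim}(a) in the zero-dimensional case.
\end{proof}

Theorems \ref{main} and \ref{general} together give the following.

\begin{corollary}
The space $C_p(X)$ is a uniformly continuous image of $C_p(\I)$ if and only if it is a continuous linear image of $C_p(\I)$. Both happen exactly when $X$ is compact, metrizable and strongly countable-dimensional.
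\end{corollary}

\begin{thebibliography}{99}

\bibitem{ELV} A.E.\ Eysen, A.\ Leiderman, V.\ Valov, \emph{Linear and uniformly continuous surjections between $C_p$-spaces over metrizable spaces}, Math. Slovaca (2025); arXiv:2408.01870.

\bibitem{EV} A.E.\ Eysen, V.\ Valov, \emph{On uniformly continuous surjections between function spaces}, arXiv:2404.00542.

\bibitem{GF} P.\ Gartside, Z.\ Feng, \emph{Spaces $\ell$-dominated by $I$ or $\R$}, Topology Appl. 219 (2017), 1--8.

\bibitem{Go} R.\ G\'orak, \emph{Spaces $u$-equivalent to the $n$-cube}, Topology Appl. 132 (2003), 17--27.

\bibitem{GKM} R.\ G\'orak, M.\ Krupski, W.\ Marciszewski, \emph{On uniformly continuous maps between function spaces}, Fund. Math. 246 (2019), 257--274. Statement numbers refer to arXiv:1710.10510.

\bibitem{Gu1} S.P.\ Gul'ko, \emph{The space $C_p(X)$ for countable infinite compact $X$ is uniformly homeomorphic to $c_0$}, Bull. Acad. Pol. Sci. 36 (1988), 391--396.

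\bibitem{Gu2} S.P.\ Gul'ko, \emph{On uniform homeomorphisms of spaces of continuous functions}, Trudy Mat. Inst. Steklov. 193 (1992), 82--88.

\bibitem{He} T.\ Hedberg, \emph{The Kolmogorov superposition theorem}, appendix to H.S.\ Shapiro, \emph{Topics in Approximation Theory}, Lecture Notes in Math. 187, Springer, 1971.

\bibitem{HW} W.\ Hurewicz, H.\ Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{Ka} J.-P.\ Kahane, \emph{Sur le th\'eor\`eme de superposition de Kolmogorov}, J. Approx. Theory 13 (1975), 229--234.

\bibitem{Ko} A.N.\ Kolmogorov, \emph{On the representation of continuous functions of many variables by superposition of continuous functions of one variable and addition}, Amer. Math. Soc. Transl. (2) 28 (1963), 55--59.

\bibitem{LMP} A.\ Leiderman, S.A.\ Morris, V.\ Pestov, \emph{The free abelian topological group and the free locally convex space on the unit interval}, J. London Math. Soc. (2) 56 (1997), 529--538.

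\bibitem{Le} M.\ Levin, \emph{A property of $C_p[0,1]$}, Trans. Amer. Math. Soc. 363 (2011), 2295--2304.

\bibitem{MP} W.\ Marciszewski, J.\ Pelant, \emph{Absolute Borel sets and function spaces}, Trans. Amer. Math. Soc. 349 (1997), 3585--3596.

\bibitem{Mi} A.A.\ Milutin, \emph{Isomorphism of the spaces of continuous functions over compact sets of the cardinality of the continuum}, Teor. Funktsii Funktsional. Anal. i Prilozhen. 2 (1966), 150--156.

\bibitem{Os} P.A.\ Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. 71 (1965), 619--622.

\bibitem{Tk} V.V.\ Tkachuk, \emph{A $C_p$-Theory Problem Book: Topological and Function Spaces}, Springer, 2011.

\bibitem{U} V.V.\ Uspenskii, \emph{A characterization of compactness in terms of uniform structure in a function space}, Uspekhi Mat. Nauk 37 (1982), 183--184.

\end{thebibliography}
\end{document}
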